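\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newenvironment{pf}{\par\noindent\textbf{Proof}: }{\hfill$\Box$\par\medskip}

\title{On the H\"older regularity of self-similar processes\\ in Wiener chaoses: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arras introduced a class of $H$-self-similar processes with stationary increments in higher order Wiener chaoses, and showed with wavelets that their pointwise H\"older exponent is almost surely equal to $H$ at every point. We give a short proof, based on the Cauchy--Schwarz inequality and on finite differences of a polynomial. It requires no estimate on the kernel, and so applies to every non-zero process of the Mori--Oodaira class. We also recover Arras's modulus of continuity, his bound at infinity and his theorem on the associated random field.
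\end{abstract}

\section{Introduction and background}

A process $X$ is self-similar of index $H$ with stationary increments (SSSI) if, for all $c>0$ and $s\geq0$,
$$\{X_{ct}\}_{t\geq0}\overset{(d)}{=}\{c^HX_t\}_{t\geq0},\qquad \{X_{s+t}-X_s\}_{t\geq0}\overset{(d)}{=}\{X_t\}_{t\geq0}.$$
The basic example is fractional Brownian motion. Mori and Oodaira \cite{MO} considered its analogues in the Wiener chaos of order $d$:
\begin{equation}\label{process}
X_t=\int_{\R^d}h_t(x_1,\dots,x_d)\,dB_{x_1}\dots dB_{x_d},\qquad t\geq0.
\end{equation}
Here $B$ is a two-sided Brownian motion, $H\in(0,1)$, and, with $t^*=(t,\dots,t)\in\R^d$, the kernels satisfy:
\begin{enumerate}
\item each $h_t$ is symmetric and square-integrable, and $h_1\neq0$;
\item $h_{ct}(c\bx)=c^{H-\frac d2}h_t(\bx)$ for $c>0$;
\item $h_{t+\rho}(\bx)-h_t(\bx)=h_\rho(\bx-t^*)$ for $t,\rho\geq0$.
\end{enumerate}
This class contains the Hermite processes. It also contains the processes studied by Arras \cite{Arras}, for which $H\in(\frac12,1)$ and
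\begin{equation}\label{riesz}
h_t(\bx)=\|t^*-\bx\|^{H-\frac d2}-\|\bx\|^{H-\frac d2}.
\end{equation}

The main results of \cite{Arras} are a modulus of continuity, a bound at infinity, and the fact that, almost surely, the pointwise H\"older exponent equals $H$ at all points simultaneously (Propositions 4 and 5 and Corollary 11 there). The difficulty lies in ruling out random times at which the path is smoother. Arras builds an almost sure wavelet expansion and introduces a field indexed by $\R^d$. He recovers the wavelet coefficients from this field by fractional differentiation, and finds large ones near every point by means of the Carbery--Wright inequality \cite{CW}. This gives the exponent of the field (his Theorem 10). The result for the process is then stated as a corollary. That step needs an additional argument, because restriction to a line can increase a H\"older exponent.

The closest later work is that of Ayache \cite{Ayache} on Hermite processes; see also \cite{Loosveldt} for their multifractional versions. Ayache dispenses with wavelets. He truncates the kernels of well separated increments to make them independent, and estimates the discarded tails. He then combines an upper and a lower deviation inequality for Wiener chaos, using more and more increments as the scale decreases. A third route goes through characteristic functions and occupation measures, and covers the Rosenblatt process \cite{KNSV,HTV}. For Hermite processes, small ball estimates of every polynomial order also follow from the smoothness of the joint densities, recently proved by Malliavin calculus \cite{Mold}.

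Our aim is to reach the exponent with less. We keep Ayache's idea of looking at well separated increments, but we use a fixed number of them and do not make them independent. Instead, we difference them $d$ times with respect to the noise. What is left is a multilinear form. In suitably chosen directions it is, up to a small error, a product of $d$ independent Gaussian variables. There is no truncation and no deviation or anti-concentration theorem in this argument, and all that we need to know about $h_1$ is that it is not zero.

The differencing step is the Cauchy--Schwarz decoupling used by Costello, Tao and Vu \cite{CTV}; see also Lovett's elementary approach to Gaussian anti-concentration \cite{Lovett}. The passage from small balls to sample paths is the classical argument of Dvoretzky, Erd\H{o}s and Kakutani \cite{DEK}. Our contribution is the choice of directions in Proposition \ref{small}, which lets these two ideas work together.

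Propositions \ref{modulus} and \ref{infinity} and Theorem \ref{main} below contain the three main results of \cite{Arras}, and hold for every kernel satisfying 1--3. To our knowledge, Theorem \ref{main} is new in this generality. Theorem \ref{field} contains Theorem 10 of \cite{Arras}. The two propositions are proved by standard chaining and are included for completeness; bounds of this type are known in wide generality \cite{MO,VV}.

Section \ref{sec:def} fixes the notation, Section \ref{sec:small} proves the small ball estimate, and Section \ref{sec:reg} deals with the sample paths.

\section{Definitions and notations}\label{sec:def}

We write $\|\cdot\|$ for Euclidean and $L^2(\R^k)$ norms, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\hat f$ for the symmetrization of $f\in L^2(\R^d)$. The letter $C$ denotes deterministic constants, which may change from line to line.

An isonormal process is a centred Gaussian family $W=\{W(g):g\in L^2(\R)\}$ with covariance $\langle g,g'\rangle$. Let $I_d^W$ be its multiple Wiener--It\^o integral. We write $I_d$ when $W(g)=\int g\,dB$, so that $X_t=I_d(h_t)$. We use the following textbook facts (\cite[Chapter 1]{Nualart}, \cite[Theorem 5.10]{Janson}).
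\begin{itemize}
\item The map $I_d^W$ is linear, $I_d^W(f)=I_d^W(\hat f)$ and $\E[I_d^W(f)^2]=d!\|\hat f\|^2$. Moreover, $I_d^W(f)$ is almost surely a measurable function of $W$, and this function is the same for all isonormal processes.
\item If $\|g\|=1$, then $I_d^W(g^{\otimes d})=H_d(W(g))$, where $H_d$ is the monic Hermite polynomial of degree $d$. The functions $g^{\otimes d}$ span a dense subspace of the symmetric functions in $L^2(\R^d)$.
\item (Hypercontractivity.) $\|I_d(f)\|_p\leq p^{d/2}\|I_d(f)\|_2$ for $p\geq2$.
\end{itemize}
The last fact serves only to bound increments from above. Together with Kolmogorov's criterion, it shows that if $\|f_\bt-f_\bs\|\leq C\|\bt-\bs\|^\lambda$, then $\bt\mapsto I_d(f_\bt)$ has a version which is locally H\"older of every order less than $\lambda$. We always use these versions. This applies to $X$ with $\lambda=H$.

By conditions 2 and 3, the increment $X_{r(s+1)}-X_{rs}$ has kernel $r^{H-\frac d2}h_1(\bx/r-s^*)$. Brownian scaling therefore gives, for each $r>0$,
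\begin{equation}\label{scaling}
\{X_{r(s+1)}-X_{rs}\}_{s\geq0}\overset{(d)}{=}\{r^HI_d(h_1(\cdot-s^*))\}_{s\geq0}.
\end{equation}
As in \cite{Arras}, the pointwise H\"older exponent of a process or field $Y$ is
$$\gamma_Y(t)=\sup\{\gamma>0:\ |Y_s-Y_t|=O(\|s-t\|^\gamma)\text{ as }s\to t\}.$$

\section{A small ball estimate}\label{sec:small}

We first compare multiple integrals with multilinear forms.

\begin{lem}\label{decoupling}
Let $U_1,\dots,U_d$ be independent centred Gaussian vectors in a finite-dimensional subspace of $L^2(\R)$, with $\sum_j\E\|U_j\|^2\leq1$. For every finite family $(f_l)$ in $L^2(\R^d)$ and every $\eps>0$,
$$\P\Big(\max_l|I_d(f_l)|\leq\eps\Big)^{2^d}\leq\P\Big(\max_l\,d!\,|\langle\hat f_l,U_1\otimes\dots\otimes U_d\rangle|\leq2^{d/2}\eps\Big).$$
\end{lem}

\begin{pf}
The bilinear form $\langle g,g'\rangle-\sum_j\E[\langle U_j,g\rangle\langle U_j,g'\rangle]$ is positive semi-definite. Take a centred Gaussian process $V$ with this covariance, and two copies $U_j^0,U_j^1$ of each $U_j$, all independent. For every $\theta\in\{0,1\}^d$,
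$$W^\theta(g)=V(g)+\sum_{j=1}^d\langle U_j^{\theta_j},g\rangle$$
is an isonormal process. With $D_j=U_j^1-U_j^0$, we have almost surely
\begin{equation}\label{difference}
\sum_{\theta\in\{0,1\}^d}(-1)^{d-\theta_1-\dots-\theta_d}\,I_d^{W^\theta}(f)=d!\,\langle\hat f,D_1\otimes\dots\otimes D_d\rangle.
\end{equation}
Indeed, for $f=g^{\otimes d}$ with $\|g\|=1$, this says that the $d$-fold difference of the monic polynomial $H_d$, with steps $\langle D_j,g\rangle$, is $d!$ times the product of the steps. The general case follows because both sides are continuous linear functions of $\hat f$ with values in $L^2(\Omega)$.

For $0\leq k\leq d$, let $A_k$ be the event that $\max_l|I_d^{W^\theta}(f_l)|\leq\eps$ for all $\theta\in\{0,1\}^k\times\{0\}^{d-k}$. Let $\mathcal F_k$ be generated by $V$ and the $U_j^0,U_j^1$ with $j\neq k$. Then $A_k$ is the intersection of $A_{k-1}$ and of the same event with $U_k^0$ replaced by $U_k^1$. Given $\mathcal F_k$, these two events are independent and equally likely, so
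$$\P(A_k)=\E\big[\P(A_{k-1}\mid\mathcal F_k)^2\big]\geq\P(A_{k-1})^2.$$
Hence $\P(A_0)^{2^d}\leq\P(A_d)$. On $A_d$, the sum \eqref{difference} has modulus at most $2^d\eps$ for each $f=f_l$. Since $(D_j)_j$ has the law of $(\sqrt2\,U_j)_j$, the lemma follows.
\end{pf}

We apply the lemma to $m^d$ distant translates of one kernel. For $d=2$, we shall choose $U_1$ and $U_2$ so that the $m^2$ resulting numbers are close to the entries of a rank one matrix $(\xi_{1,i}\,\xi_{2,i'})_{i,i'}$. These entries can all be small only if one of the two $m$-dimensional Gaussian vectors $\xi_1,\xi_2$ is small, which is very unlikely for large $m$.

\begin{prop}\label{small}
Let $f\in L^2(\R^d)$ be symmetric and non-zero, and let $N\geq1$ be an integer. There exist an integer $n\geq1$ and constants $R,C>0$ such that
$$\forall\ba\in(n\Z)^d\quad\forall\eps>0\qquad\P\Big(\max_{0\leq l<n}\big|I_d\big(f(\cdot-R(\ba+l^*))\big)\big|\leq\eps\Big)\leq C\eps^N.$$
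\end{prop}

\begin{pf}
Put $m=Nd2^d$, $n=m^d$ and $\delta=1/(2\,d!\,n^d)$. There is a unit vector $v\in L^2(\R)$ with $\langle f,v^{\otimes d}\rangle\neq0$. After multiplying $f$ by a constant, we may assume that $\langle f,v^{\otimes d}\rangle=1$. The translates of an $L^2$ function tend weakly to zero, so we can fix $R$ such that $|\langle f(\cdot-\by),v^{\otimes d}\rangle|\leq\delta$ whenever $\|\by\|\geq R$. Write $f_\bb=f(\cdot-R\bb)$ and $v_i=v(\cdot-Ri)$. For $\bb,\bb'\in\Z^d$, the number
$$\kappa(\bb,\bb')=\langle f_\bb,v_{b'_1}\otimes\dots\otimes v_{b'_d}\rangle$$
equals $1$ if $\bb=\bb'$, and has modulus at most $\delta$ otherwise.

For $0\leq k<n$, let $k(1),\dots,k(d)$ be the digits of $k$ in base $m$. Take independent centred Gaussian variables $\xi_{j,i}$ of variance $1/(dn^2)$, for $1\leq j\leq d$ and $0\leq i<m$, and set
$$U_j=\sum_{k=0}^{n-1}\xi_{j,k(j)}\,v_{a_j+k},\qquad\mu_j=\max_{0\leq i<m}|\xi_{j,i}|.$$
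The $U_j$ are independent, and $\E\|U_j\|^2\leq1/d$ by the triangle inequality.

For each outcome, choose $l\in\{0,\dots,n-1\}$ digit by digit so that $|\xi_{j,l(j)}|=\mu_j$ for all $j$, and put $\bb=\ba+l^*$. By multilinearity,
$$d!\,\langle\hat f_\bb,U_1\otimes\dots\otimes U_d\rangle=\sum_{\sigma\in\mathcal S_d}\ \sum_{\bk\in\{0,\dots,n-1\}^d}\kappa\big(\bb,(\ba+\bk)_\sigma\big)\prod_{j=1}^d\xi_{j,k_j(j)},$$
where the subscript $\sigma$ permutes the coordinates. The equality $(\ba+\bk)_\sigma=\bb$ forces $\bk=l^*$, as one sees by reducing modulo $n$. So the terms for which it holds are all equal to $\prod_j\xi_{j,l(j)}$, and there is at least one of them, given by $\sigma=\mathrm{id}$. The other terms add up to at most $d!\,n^d\delta\prod_j\mu_j$ in modulus. Therefore
$$\max_{0\leq l<n}d!\,|\langle\hat f_{\ba+l^*},U_1\otimes\dots\otimes U_d\rangle|\geq\tfrac12\,\mu_1\cdots\mu_d.$$
By Lemma \ref{decoupling}, the probability in the statement, raised to the power $2^d$, is at most
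$$\P(\mu_1\cdots\mu_d\leq C\eps)\leq d\,\P\big(|\xi_{1,0}|\leq C\eps^{1/d}\big)^m\leq C\eps^{m/d}=C\eps^{N2^d}.$$
None of the constants depends on $\ba$.
\end{pf}

\section{Uniform and local regularity of the sample paths}\label{sec:reg}

In this section $X$ is the process \eqref{process}, with any kernel satisfying 1--3. We begin with the two upper bounds, which are independent of Section \ref{sec:small}. Set
$$M(s,r)=r^{-H}\sup_{0\leq u\leq r}|X_{s+u}-X_s|.$$

\begin{lem}\label{sup}
There is a random variable $L\geq1$, with finite moments of all orders, such that almost surely
\begin{align*}
M(k2^{-j},2^{1-j})&\leq CL\,(1+j)^{d/2}&&(j\geq0,\ 0\leq k<2^j),\\
M(0,2^j)&\leq CL\,(1+\log j)^{d/2}&&(j\geq1).
\end{align*}
\end{lem}

\begin{pf}
Every $M(s,r)$ has the law of $M=\sup_{[0,1]}|X|$. By continuity and binary expansion,
$$M\leq\sum_{j\geq0}\max_{0\leq k<2^j}|X_{(k+1)2^{-j}}-X_{k2^{-j}}|.$$
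For $p\geq2/H$, hypercontractivity then gives $\|M\|_p\leq\sum_j2^{j/p-jH}\|X_1\|_p\leq Cp^{d/2}$. Thus $\E[M^{2k/d}]\leq(Ck)^k$ for all integers $k\geq1$, and $\E\exp(cM^{2/d})<\infty$ for some $c>0$. Consequently
$$S=e+\sum_{j\geq0}\sum_{0\leq k<2^j}4^{-j}\exp\big(cM(k2^{-j},2^{1-j})^{2/d}\big)+\sum_{j\geq1}j^{-2}\exp\big(cM(0,2^j)^{2/d}\big)$$
is integrable, and $L=(\log S)^{d/2}$ has all its moments finite. Bounding each term of the sums by $S$ and taking logarithms gives the two inequalities.
\end{pf}

\begin{prop}\label{modulus}
There is a positive random variable $A$, with finite moments of all orders, such that almost surely
$$\forall\,0\leq s<t\leq1\qquad|X_t-X_s|\leq A\,|t-s|^H\big(\log(e+|t-s|^{-1})\big)^{d/2}.$$
\end{prop}

\begin{pf}
Choose $j\geq0$ with $2^{-j-1}<t-s\leq2^{-j}$, and let $k=\lfloor2^js\rfloor$. Both $s$ and $t$ lie in $[k2^{-j},(k+2)2^{-j}]$, so $|X_t-X_s|\leq8|t-s|^HM(k2^{-j},2^{1-j})$. Since $1+j\leq C\log(e+|t-s|^{-1})$, Lemma \ref{sup} gives the result with $A=CL$.
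\end{pf}

\begin{prop}\label{infinity}
There is a positive random variable $A'$, with finite moments of all orders, such that almost surely
$$\forall t\geq0\qquad|X_t|\leq A'(1+t)^H\big(\log\log(16+t)\big)^{d/2}.$$
\end{prop}

\begin{pf}
Let $j\geq1$ be the least integer with $t\leq2^j$. Then $|X_t|\leq2(1+t)^HM(0,2^j)$ and $1+\log j\leq C\log\log(16+t)$. Apply Lemma \ref{sup}.
\end{pf}

We come to the main result.

\begin{theo}\label{main}
Almost surely,
$$\forall t\geq0\qquad\gamma_X(t)=H.$$
\end{theo}

\begin{pf}
Kolmogorov's criterion gives $\gamma_X\geq H$ everywhere. For the converse, fix $\beta>H$ and $T>0$. Choose $N$ with $N(\beta-H)>d$, and let $n,R$ be given by Proposition \ref{small} for $f=h_1$. For $r\in(0,1)$, let $E_r$ be the event that, for some $a\in\{0,n,2n,\dots\}$ with $rRa\leq T$,
\begin{equation}\label{flat}
\max_{0\leq l<n}|X_{rR(a+l)+r}-X_{rR(a+l)}|\leq r^\beta.
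\end{equation}
There are $O(r^{-1})$ values of $a$. By \eqref{scaling} and Proposition \ref{small} with $\ba=a^*$,
$$\P(E_r)\leq Cr^{-1}r^{N(\beta-H)}\longrightarrow0\qquad(r\to0).$$
Hence the event $\liminf_{q\to\infty}E_{1/q}$, where $q$ runs over the integers, is negligible.

Suppose that a path has $\gamma_X(t)>\beta$ for some $t\in[0,T]$. Then $|X_s-X_t|=o(|s-t|^\beta)$ as $s\to t$. For each $r$, take the multiple $a$ of $n$ such that $rRa\leq t<rR(a+n)$. All the times in \eqref{flat} are within $(Rn+1)r$ of $t$, so \eqref{flat} holds for all small $r$. The path therefore belongs to the negligible event above. Taking the union over rational $\beta>H$ and integer $T$ completes the proof.
\end{pf}

Finally, we treat the field of \cite{Arras}. Let $H\in(\frac12,1)$, let $h_t$ be the kernel \eqref{riesz}, and set
$$g_\bt(\bx)=\|\bt-\bx\|^{H-\frac d2}-\|\bx\|^{H-\frac d2},\qquad Z_\bt=I_d(g_\bt),\qquad\bt\in\R^d.$$
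The function $g_\bt$ is locally square-integrable and is $O(\|\bx\|^{H-\frac d2-1})$ at infinity, so it lies in $L^2(\R^d)$. A translation, a rotation and a dilation show that $\|g_\bt-g_\bs\|=C\|\bt-\bs\|^H$.

Let $\Pi$ be the orthogonal projection onto the closed span of the Lemari\'e--Meyer wavelets of scales $j\geq0$ in $L^2(\R^d)$. Up to a constant factor, the field in Theorem 10 of \cite{Arras} is the continuous version of
$$\mathbf X_\bt=I_d(\Pi g_\bt).$$
It is defined there by expanding $\Pi g_\bt$ in these wavelets. We only use that the wavelets of all scales form an orthonormal basis, and that those of scales $j<0$ have Fourier transforms supported in a fixed cube $Q$.

\begin{theo}\label{field}
Almost surely,
$$\forall\bt\in\R^d\qquad\gamma_{\mathbf X}(\bt)=\gamma_Z(\bt)=H.$$
\end{theo}

\begin{pf}
Kolmogorov's criterion gives $\gamma_Z\geq H$. The increment $Z_{r(\bb+1^*)}-Z_{r\bb}$ has kernel $r^{H-\frac d2}h_1(\bx/r-\bb)$, so the analogue of \eqref{scaling} holds jointly in $\bb\in\R^d$. With $\beta,T,N,n,R$ as in the previous proof, let $E_r$ be the event that
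$$\max_{0\leq l<n}|Z_{rR(\ba+l^*)+r^*}-Z_{rR(\ba+l^*)}|\leq r^\beta$$
for some $\ba\in(n\Z)^d$ with $rR\ba\in[-T-1,T+1]^d$. Proposition \ref{small} gives $\P(E_r)\leq Cr^{-d}r^{N(\beta-H)}\to0$. If $\gamma_Z(\bt)>\beta$ for some $\bt\in[-T,T]^d$, then $E_r$ occurs for all small $r$: take $\ba$ with $rRa_j\leq t_j<rR(a_j+n)$ for every $j$. As before, it follows that almost surely $\gamma_Z=H$ everywhere.

Away from the origin, the Fourier transform of the Riesz kernel $\|\bx\|^{H-\frac d2}$ is a constant multiple of $\|\zeta\|^{-H-\frac d2}$ (see \cite[\S25]{SKM}). The Fourier transform of $g_\bt-g_\bs$ thus has modulus at most $C\|\bt-\bs\|\,\|\zeta\|^{1-H-\frac d2}$. By Plancherel's theorem, and since $H<1$,
$$\|(1-\Pi)(g_\bt-g_\bs)\|^2\leq C\|\bt-\bs\|^2\int_Q\|\zeta\|^{2-2H-d}\,d\zeta\leq C\|\bt-\bs\|^2.$$
So $Z-\mathbf X$ is locally H\"older of every order less than $1$. Subtracting it from $Z$ does not change an exponent equal to $H<1$.
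\end{pf}

\noindent\textbf{Remark}: We have no control on how $R$ grows with $N$ in Proposition \ref{small}. This is harmless for the exponent. It does mean that we do not recover the finer lower bounds on oscillations, with logarithmic corrections, which are proved for particular kernels in \cite{Ayache,KNSV,HTV}.

\end{document}
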